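\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof for a spectral Moore problem]{A short proof for the spectral Moore problem in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(k,\theta)$ be the largest number of vertices in a connected $k$-regular graph with second eigenvalue at most $\theta$. Gupta recently showed that
\[
\limsup_{k\to\infty}\bigl(v(k,\theta)-2k\bigr)=2\left\lfloor1+\frac{\theta^2}{4}\right\rfloor
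\]
for all real $\theta\geq1$, and so refuted a conjecture of Yang and Koolen. We give a short proof of this theorem. The upper bound is derived from first principles, using only Ramsey's theorem and the Perron-Frobenius theorem. The lower bound is Gupta's construction from Ramanujan graphs.
\end{abstract}

\maketitle

\section{Introduction}
Write $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ for the adjacency eigenvalues of a graph $G$ of order $n$. The spectral Moore problem asks for the largest order $v(k,\theta)$ of a connected $k$-regular graph with $\lambda_2\leq\theta$. For $k\geq3$, this number is finite when $\theta<2\sqrt{k-1}$, by the Alon-Boppana theorem \cite{Nilli}. It is infinite otherwise, by a theorem of Marcus, Spielman, and Srivastava \cite{MSS}. Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV} bounded $v(k,\theta)$ by linear programming and computed it in many cases.

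Yang and Koolen \cite{YK} considered fixed $\theta\geq1$ and growing $k$. They showed that
\[
T(\theta)=\limsup_{k\to\infty}\bigl(v(k,\theta)-2k\bigr)
\]
is finite, and they conjectured that it equals $2\theta$ when $\theta$ is an integer. Gupta \cite{Gupta} found the true value,
\begin{equation}\label{eq:main}
T(\theta)=2\left\lfloor1+\frac{\theta^2}{4}\right\rfloor\qquad(\theta\geq1).
\end{equation}
For the upper bound, Gupta applies Seidel switching and estimates the average degree of the switched graph from both sides. Two outside results carry much of this argument. Balla's matrix projection method for equiangular lines \cite{Balla} makes the degrees of the switched graph bounded. Jiang's theorem on the spectral radii of balls \cite{Jiang} then controls their average. Its proof builds a test function on the universal cover from a non-backtracking Markov chain and transfers the estimate to the graph by counting closed walks.

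In this paper, we prove \eqref{eq:main} without either result. We keep Gupta's plan of comparing two bounds on an average degree, and carry it out with three short arguments.
\begin{enumerate}
\item Ratios of Perron vectors, together with a one-step discharging, show that a graph whose large balls have small spectral radius has small average degree.
\item After switching with respect to a large independent set, one test vector bounds the spectral radius of every ball. The same vector supplies the degree bound.
\item An edge count shows that \emph{every} switching of a $k$-regular graph of order $n$ has average degree at least $\min\{k,\lceil n/2\rceil-k\}$. There is no error term, and no degree bound is assumed.
\end{enumerate}

The conclusion of (1) is a qualitative form of \cite[Lemma 6]{Jiang}, which builds on work of Hoory \cite{Hoory} and of Jiang and Polyanskii \cite{JP}. We have not found our proof of it in the literature, although ratios along directed edges are a familiar tool on trees; see, for example, \cite{AFH}. The discharging step is a version of the bound of Alon, Hoory, and Linial \cite{AHL} on the growth of non-backtracking walks. The combination of switching with Ramsey's theorem in (2) is due to Neumaier \cite{Neumaier} and to Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS}. We take the switching rule and the shape of the test vector from Jiang, Tidor, Yao, Zhang, and Zhao \cite[Section 5]{JTYZZ}, and shorten their argument. The count in (3) replaces \cite[Lemma 5.2]{Gupta}.

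Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lower} recalls the construction for the lower bound. Step (1) is in Section~\ref{sec:balls}. Section~\ref{sec:exact} contains steps (2) and (3) and the proof of \eqref{eq:main}. Section~\ref{sec:questions} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple. A graph $G$ has adjacency matrix $A_G$, spectral radius $\rho(G)$, and average degree $\overline d(G)$. The subgraph induced on a set $S$ is $G[S]$. The \emph{ball} of radius $r$ about a vertex $o$ is the subgraph induced on the vertices $v$ with $\dist(o,v)\leq r$. The symbols $\one$ and $J$ stand for the vector and the matrix with all entries $1$.

By the Perron-Frobenius theorem, a connected graph has a positive eigenvector for $\rho$, called a Perron vector, and passing to a subgraph cannot increase $\rho$. The star with $p$ leaves has spectral radius $\sqrt p$. Ramsey's theorem says that, among graphs with bounded clique number, all sufficiently large ones contain an independent set of any prescribed size.

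The only other result used in the proof of \eqref{eq:main} is \cite[Theorem 5.5]{MSS}. It is needed for the lower bound alone.
\begin{theorem}\label{thm:MSS}
For each integer $d\geq3$, there are arbitrarily large $d$-regular bipartite graphs with $\lambda_2\leq2\sqrt{d-1}$.
\end{theorem}

\section{The lower bound on $T(\theta)$}\label{sec:lower}
The construction in this section is Gupta's \cite[Section 4]{Gupta}. We include the proof for completeness.

\begin{lemma}\label{lem:complement}
Let $\theta\geq1$. Suppose that $H$ is a $d$-regular bipartite graph with parts of size $k+d$, where $k>\theta$, and that $\lambda_2(H)\leq\theta$. Then $v(k,\theta)\geq2k+2d$.
\end{lemma}
\begin{proof}
Let $B$ be the biadjacency matrix of $H$, with singular values $d=\sigma_1\geq\sigma_2\geq\cdots$. The eigenvalues of $H$ are the numbers $\pm\sigma_i$, so $\sigma_2\leq\theta$. The matrix $J-B$ and its transpose send $\one$ to $k\one$, and on $\one^\perp$ they agree with $-B$ and $-B^T$. Hence the singular values of $J-B$ are $k,\sigma_2,\sigma_3,\ldots$. The bipartite graph with biadjacency matrix $J-B$ is therefore $k$-regular of order $2k+2d$, with $\lambda_2=\sigma_2\leq\theta$. It is connected because $\lambda_2<k$.
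\end{proof}

\begin{proposition}\label{prop:lower}
Let $\theta\geq1$ and $L=\lfloor1+\theta^2/4\rfloor$. Then $v(k,\theta)\geq2k+2L$ for infinitely many $k$.
\end{proposition}
\begin{proof}
We have $\theta\geq\max\{1,2\sqrt{L-1}\}$. Apply Lemma~\ref{lem:complement} with $d=L$. For $H$, take perfect matchings if $L=1$, even cycles if $L=2$, and the graphs of Theorem~\ref{thm:MSS} if $L\geq3$.
\end{proof}

\section{Spectral radii of balls and the average degree}\label{sec:balls}
We first show that suitable weights on directed edges bound the average degree. We then obtain such weights from the Perron vectors of balls.

\begin{lemma}\label{lem:weights}
Let $d\geq2$. Suppose that each ordered pair $(u,v)$ of adjacent vertices of a graph $F$ has a weight $g(u,v)>0$, and that for every such pair
\begin{equation}\label{eq:weights}
\sum_{w\sim v,\ w\neq u}g(v,w)<(d-1)\,g(u,v).
\end{equation}
Then $\overline d(F)<d$.
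\end{lemma}
\begin{proof}
Let $s(u)=\sum_{v\sim u}g(u,v)$. Each non-isolated vertex $u$ divides one unit of charge among its edges, giving $g(u,v)/s(u)$ to the edge $uv$. Fix an edge $uv$, and put $a=g(u,v)$ and $b=g(v,u)$. By \eqref{eq:weights}, we have $s(u)<a+(d-1)b$ and $s(v)<b+(d-1)a$. So this edge receives
\[
\frac a{s(u)}+\frac b{s(v)}
>\frac{a^2}{a^2+(d-1)ab}+\frac{b^2}{b^2+(d-1)ab}
\geq\frac{(a+b)^2}{(a+b)^2+2(d-2)ab}\geq\frac2d,
\]
where we used Cauchy-Schwarz and then $4ab\leq(a+b)^2$. The total charge is at most $|V(F)|$, so $2|E(F)|<d\,|V(F)|$.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $d\geq2$ and $1\leq\eta<2\sqrt{d-1}$. There is an integer $r\geq2$ with the following property. If every ball of radius $r$ in a graph $F$ has spectral radius at most $\eta$, then $\overline d(F)<d$.
\end{lemma}
\begin{proof}
Choose $\gamma>1$ with $\gamma\eta^2/4<d-1$ and an integer $\ell\geq1$ with $\gamma^\ell>\eta^2$. Take $r=\ell+1$. For each vertex $o$, let $f_o$ be a Perron vector of the ball of radius $r$ about $o$. Then
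\begin{equation}\label{eq:perron}
\sum_{w\sim v}f_o(w)\leq\eta f_o(v)\qquad\text{whenever }\dist(o,v)\leq\ell.
\end{equation}
For adjacent vertices $u$ and $v$, define
\[
g(u,v)=\min_{o\,:\,\dist(o,v)\leq\ell}\ \gamma^{\dist(o,v)}\,\frac{f_o(v)}{f_o(u)}.
\]
The term with $o=v$ is at most $\eta$, by \eqref{eq:perron} at the vertex $u$. A term with $\dist(o,v)=\ell$ is at least $\gamma^\ell/\eta>\eta$, by \eqref{eq:perron} at the vertex $v$. Hence the minimum is attained at some $o$ with $j=\dist(o,v)<\ell$. Write $t=f_o(v)/f_o(u)$, so that $g(u,v)=\gamma^jt$.

Every neighbor $w$ of $v$ satisfies $\dist(o,w)\leq j+1\leq\ell$, and so $g(v,w)\leq\gamma^{j+1}f_o(w)/f_o(v)$. Summing over $w\neq u$ and using \eqref{eq:perron}, we get
\[
\sum_{w\sim v,\ w\neq u}g(v,w)\leq\gamma^{j+1}\left(\eta-\frac1t\right)
\leq\gamma^{j+1}\,\frac{\eta^2t}{4}<(d-1)\,g(u,v).
\]
The middle inequality is $(\eta t-2)^2\geq0$. Now apply Lemma~\ref{lem:weights}.
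\end{proof}

\section{Switching and the value of $T(\theta)$}\label{sec:exact}
To \emph{switch} a graph $G$ at a vertex set $X$ is to complement the adjacency relation on the pairs with exactly one vertex in $X$. We call the resulting graph $F$ a \emph{switching} of $G$. Fix $\theta\geq1$ and put
\[
M_G=\theta I+\tfrac12J-A_G.
\]
An off-diagonal entry of $M_G$ is $-\frac12$ on an edge and $\frac12$ on a nonedge. Thus $M_F=DM_GD$, where the diagonal matrix $D$ has entries $-1$ on $X$ and $1$ elsewhere. In particular, if $M_G$ is positive semidefinite, then so is $M_F$.

\begin{lemma}\label{lem:switch}
Let $\eta>\theta$, and let $r\geq2$ be an integer. Every sufficiently large graph $G$ with $M_G\succeq0$ has a switching in which all balls of radius $r$ have spectral radius at most $\eta$.
\end{lemma}
\begin{proof}
Let $p=\lfloor\eta^2\rfloor+1$ and $m=p^r$. A star with $p$ leaves has at most $m$ vertices and spectral radius greater than $\eta$. Choose an integer $N\geq pm$ with $\theta(1+m/N)\leq\eta$.

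The indicator vector $y$ of a clique of size $q$ gives $0\leq y^TM_Gy=q(\theta+1-q/2)$, so $q\leq2\theta+2$. By Ramsey's theorem, $G$ has an independent set $U$ of size $2N$ once it is large enough. Obtain $F$ by switching at the set of vertices with more than $N$ neighbors in $U$. This set is disjoint from $U$. So $U$ is independent in $F$, and in $F$ every vertex has at most $N$ neighbors in $U$. From now on we work in $F$.

Call a nonempty vertex set $S$ \emph{good} if $|S|\leq m$ and some $N$ vertices of $U\setminus S$ have no neighbor in $S$. We claim that $\rho(F[S])\leq\eta$ for good $S$. Let $x$ be a unit eigenvector of $F[S]$ for $\rho(F[S])$, and let $c$ be the sum of its entries, so that $c^2\leq m$. Extend $x$ to a vector $z$ with value $-c/N$ on those $N$ vertices and $0$ elsewhere. Then $Jz=0$ and $z^TA_Fz=\rho(F[S])$. Since $z^TM_Fz\geq0$,
\[
\rho(F[S])\leq\theta\|z\|^2=\theta\left(1+\frac{c^2}N\right)\leq\eta,
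\]
as claimed.

If a vertex $v$ had $p$ neighbors in $U$, then these together with $v$ would form a good star, as witnessed by the nonneighbors of $v$ in $U$. This contradicts the claim, so each vertex has at most $p-1$ neighbors in $U$. Consequently, for any set $S$ with $1\leq|S|\leq m$, at most $pm\leq N$ vertices of $U$ lie in $S$ or have a neighbor there. Thus \emph{every} such set is good. In particular, $F$ contains no star with $p$ leaves. A ball of radius $r$ therefore has at most $p^r=m$ vertices, and the claim applies to it.
\end{proof}

The next lemma uses only regularity.

\begin{lemma}\label{lem:count}
Let $k\geq d\geq1$ be integers, and let $G$ be a $k$-regular graph of order $n\geq2k+2d-1$. Then every switching $F$ of $G$ has $\overline d(F)\geq d$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the two sides of the switching, with $|X|\geq|Y|$. Then $|X|\geq k+d$. Each vertex of $Y$ has at least $d$ nonneighbors in $X$ in the graph $G$, so $F$ has at least $d|Y|$ edges between $X$ and $Y$. At most $k|Y|$ edges of $G$ leave $X$, so the degrees of $F[X]=G[X]$ sum to at least $k|X|-k|Y|$. Therefore,
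\[
2|E(F)|\geq2d|Y|+k\bigl(|X|-|Y|\bigr)\geq2d|Y|+d\bigl(|X|-|Y|\bigr)=dn.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta\geq1$ be real and let $L=\lfloor1+\theta^2/4\rfloor$. Then $v(k,\theta)\leq2k+2L$ for all large $k$, with equality for infinitely many $k$. That is, $T(\theta)=2L$.
\end{theorem}
\begin{proof}
Let $d=L+1$. Since $\theta^2/4<L$, we can choose $\eta$ with $\theta<\eta<2\sqrt{d-1}$. Let $r$ be given by Lemma~\ref{lem:balls}.

Suppose that $G$ is $k$-regular with $\lambda_2(G)\leq\theta$ and order $n\geq2k+2L+1=2k+2d-1$. The eigenvalues of $M_G$ are $\theta+n/2-k$ on $\one$ and $\theta-\lambda_i(G)$, $i\geq2$, on $\one^\perp$. Hence $M_G\succeq0$. If $k$ is large, then Lemmas~\ref{lem:switch} and~\ref{lem:balls} give a switching $F$ of $G$ with $\overline d(F)<d$. This contradicts Lemma~\ref{lem:count} and proves the upper bound. Proposition~\ref{prop:lower} gives equality for infinitely many $k$.
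\end{proof}

For $\theta\geq4$ we have $L>\theta^2/4\geq\theta$, so $T(\theta)>2\theta$, contrary to the conjecture of Yang and Koolen. We also recover the exact values in \cite[Corollaries 5.5 and 5.7]{Gupta}.

\begin{corollary}\label{cor:exact}
Unless $L\geq3$ and $\theta=2\sqrt{L-1}$, we have $v(k,\theta)=2k+2L$ for all large $k$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:complement}, it suffices to find $L$-regular bipartite graphs with $\lambda_2\leq\theta$ and parts of every large size. Matchings and even cycles do this for $L\leq2$. For $L\geq3$ and any $\varepsilon>0$, Brito, Dumitriu, and Harris \cite[Theorem 3.2]{BDH} proved that a uniformly random $L$-regular bipartite graph has $\lambda_2\leq2\sqrt{L-1}+\varepsilon$ with probability tending to $1$ as its order grows. Take $\varepsilon=\theta-2\sqrt{L-1}$.
\end{proof}

\section{Further questions}\label{sec:questions}
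Our proof is shorter at the expense of the constants. Ramsey's theorem requires larger graphs than Balla's method, and Lemma~\ref{lem:balls} requires a larger radius than Jiang's bound. So it does not help with Gupta's question \cite[Question 8.1]{Gupta} about the least degree from which the upper bound holds.

An existence result of the type of Theorem~\ref{thm:MSS} cannot be avoided in \eqref{eq:main}. Let $d\geq3$ and $\theta=2\sqrt{d-1}$. Apply Lemmas~\ref{lem:switch} and~\ref{lem:count} to any large graphs showing that $T(\theta)\geq2d$. We obtain arbitrarily large graphs $F$ with bounded maximum degree, $\overline d(F)\geq d$, and $M_F\succeq0$. The last condition gives $x^TA_Fx\leq\theta\|x\|^2$ on $\one^\perp$, and hence $\lambda_2(F)\leq2\sqrt{d-1}$.

Gupta also asks whether Corollary~\ref{cor:exact} extends to these values of $\theta$ \cite[Question 8.2]{Gupta}. In a preprint, Huang, McKenzie, and Yau \cite{HMY} show that, for all large $m$ with $dm$ even, there is a $d$-regular graph of order $m$ with $|\lambda_i|\leq2\sqrt{d-1}$ for all $i\geq2$. Its bipartite double can serve as $H$ in Lemma~\ref{lem:complement}, with $m=k+d$. Their result therefore leaves only the following case.

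\begin{question}
Let $d\geq3$ be odd. Does $v(k,2\sqrt{d-1})=2k+2d$ hold for all large even $k$?
\end{question}

\end{document}
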